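\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\pist}{\pi_{\mathrm{st}}}
\newcommand{\Gauu}{\Gamma^{(\bu,\bu^{-1})}}
\newcommand{\Lauu}{\Lambda^{(\bu,\bu^{-1})}}
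\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Configuration groupoids of flags]{Configuration groupoids of flags\\ via Hamiltonian vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex semi-simple Lie group. Lu, Mouquin and Yu constructed Poisson groupoids over the powers of the flag variety of $G$ and proved that certain of their symplectic leaves are symplectic groupoids over generalized Schubert cells. We give a short direct proof of their theorem, together with their description of all symplectic leaves and their Poisson isomorphisms with generalized double Bruhat cells. The proof uses the Bruhat decomposition and the two standard expressions for a Hamiltonian vector on $G$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}

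\subsection{Introduction}
Integrating a Poisson variety to an explicit algebraic symplectic groupoid is in general difficult, and Lie theory supplies a large family of cases where it can be done. Let $G$ be a connected complex semi-simple Lie group with opposite Borel subgroups $B$ and $B_-$, maximal torus $T=B\cap B_-$, Weyl group $W$, and standard Poisson structure $\pist$ (see \S\ref{ss:notation}). The product Poisson structure on $G^n$ descends to Poisson structures $\tpi_n$ and $\pi_n$ on
\[
\tF_n=G\times_B\cdots\times_BG\quad(n\text{ factors})\qquad\text{and}\qquad F_n=\tF_n/B\cong(G/B)^n,
\]
both invariant under left translation by $T$. J.-H. Lu, V. Mouquin and S. Yu showed in \cite{LMY} that $\tF_{2n}$ is a Poisson groupoid over $F_n$, and found inside it a symplectic groupoid over each generalized Schubert cell. This extended the results of \cite{LM:groupoids} for $n=1$ and answered a question left open in \cite{Mou}.

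The purpose of this paper is to give a simpler proof. Theorems \ref{A}, \ref{B} and \ref{C} below are the main results of \cite{LMY}, rewritten in the notation that suits our argument.

\subsection{Configuration groupoids and their symplectic leaves}
For $p=[g_1,\ldots,g_m]\in\tF_m$ and $p'=[g_1',\ldots,g_n']\in\tF_n$, put
\[
p/p'=[g_1,\ldots,g_m,(g_n')^{-1},\ldots,(g_1')^{-1}]\in\tF_{m+n}.
\]
This identifies $\tF_{m+n}$ with the quotient of $\tF_m\times\tF_n$ by the diagonal right action of $B$. In particular, $\tF_{2n}$ is the gauge groupoid of the principal $B$-bundle $\tF_n\to F_n$. The arrow $p/p'$ has source $pB$ and target $p'B$, the units are the $p/p$, and
\[
(p/p')(p'/p'')=p/p''.
\]

Let $N$ and $N_-$ be the unipotent radicals of $B$ and $B_-$, and write $[g]_0$ for the $T$-component of $g\in N_-TN$. For $g\in G$, let $\nu(g)$ be the unique element of $NgN\cap N_G(T)$. Since $\nu(bgb')=[b]_0\,\nu(g)\,[b']_0$ for $b,b'\in B$, the maps
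\[
\mu([g_1,\ldots,g_n])=g_1\cdots g_n,\qquad \nu([g_1,\ldots,g_n])=\nu(g_1)\cdots\nu(g_n)
\]
are well defined on $\tF_n$. On $\Gamma_n=\mu^{-1}(B_-)$, define
\[
t(\gamma)=[\mu(\gamma)]_0\in T,\qquad \kappa(\gamma)=\nu(\gamma)\,t(\gamma)\in N_G(T).
\]
For $\bw=(w_1,\ldots,w_n)\in W^n$, set $\bw^{-1}=(w_n^{-1},\ldots,w_1^{-1})$, $l(\bw)=\sum_i l(w_i)$, and
\[
B\bw B=Bw_1B\times_B\cdots\times_BBw_nB,\qquad \cO^\bw=B\bw B/B,\qquad \Gamma^\bw=\Gamma_n\cap B\bw B.
\]
The $\cO^\bw$ are the \emph{generalized Schubert cells}. Let $\supp(\bw)$ be the set of simple roots occurring in reduced words of the $w_i$, and let $T_\bw$ be the subtorus generated by the corresponding coroots.

\begin{mainthm}[{\cite[Theorems 3.2, 4.4 and 5.1]{LMY}}]\label{A}
Let $n\geq1$ and $\bu\in W^n$.

1) $(\tF_{2n},\tpi_{2n})$ is a Poisson groupoid over $(F_n,\pi_n)$, and so is its sub-groupoid $\Gamma_{2n}$.

2) $\Gauu$ is the full sub-groupoid of $\Gamma_{2n}$ over $\cO^\bu$, and it is a Poisson groupoid over $(\cO^\bu,\pi_n)$.

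3) $\Gauu$ is a single $T$-leaf. Its units lie in one symplectic leaf $\Lauu$, which is a Lie sub-groupoid and an algebraic symplectic groupoid over $(\cO^\bu,\pi_n)$. If $G$ is simply connected, then
\begin{equation}\label{eq:Lambda}
\Lauu=\{\gamma\in\Gauu:\ \kappa(\gamma)=e,\ t(\gamma)\in T_\bu\}.
\end{equation}
\end{mainthm}

Part 3) comes from a description of all the leaves. Let $w=w_1\cdots w_n$ and $T^w=\{a(a^{-1})^w:a\in T\}$, where $a^w=\dot w^{-1}a\dot w$ for any representative $\dot w$ of $w$. The map $\kappa$ sends $\Gamma^\bw$ to the coset $wT\subset N_G(T)$, and the $T$-conjugacy classes in $wT$ are the cosets of $T^w$.

\begin{mainthm}[{\cite[Appendix D]{LMY}}]\label{B}
Let $\bw\in W^n$.

1) $\Gamma^\bw$ is a single $T$-leaf of $(\tF_n,\tpi_n)$. Its symplectic leaves are the connected components of the preimages under $\kappa$ of the $T$-conjugacy classes, and they have dimension $l(\bw)+\dim T^w$.

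2) If $G$ is simply connected, the symplectic leaves of $\Gamma^\bw$ are exactly the non-empty level sets of $\gamma\mapsto(\kappa(\gamma)T^w,\ t(\gamma)T_\bw)$. An element $h\in T$ preserves a leaf if and only if $h\in T_\bw$ and $h^2\in T^w$.
\end{mainthm}

\subsection{Isomorphic models}
Let $F_n^o=\mu^{-1}(B_-B)/B\subset F_n$ and $\cO^\bw_e=\cO^\bw\cap F_n^o$. The first model is given by the map
\[
J_n:\Gamma_n\longrightarrow F_n^o\times T,\qquad \gamma\longmapsto(\gamma B,\,t(\gamma)).
\]
For the second, define $(\tF_{-n},\tpi_{-n})$ and $\mu:\tF_{-n}\to G$ using $B_-$ in place of $B$. For $\bu\in W^m$ and $\bv\in W^n$, put
\[
G_{m,n}=\{(p,k)\in\tF_m\times\tF_{-n}:\mu(p)=\mu(k)\},\qquad
G^{\bu,\bv}=G_{m,n}\cap(B\bu B\times B_-\bv B_-).
\]
The $G^{\bu,\bv}$ are the \emph{generalized double Bruhat cells}. The torus acts diagonally on $F_n^o\times T$ and $G_{m,n}$, whose Poisson structures $\pi_n\bowtie0$ and $\tpi_{m,n}$ are recalled in \S\ref{ss:notation}.

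For a representative $\dot v$ of $v\in W$, let $C_{\dot v}=N\dot v\cap\dot vN_-$. For a sequence $\dot\bv$ of representatives, let $C_{\dot\bv}=\prod_iC_{\dot v_i}$. Once $\dot\bu$ and $\dot\bv$ are chosen, a point of $G^{\bu,\bv}$ is uniquely of the form
\[
(c,b,b_-,c'):=\bigl([c]\,b,\ b_-[c']_{\tF_{-n}}\bigr),\qquad c\in C_{\dot\bu},\ b\in B,\ b_-\in B_-,\ c'\in C_{\dot\bv}.
\]
For $\dot\bu=\dot\bv$, the rule $(c,b,b_-,c')(c',b',b_-',c'')=(c,bb',b_-b_-',c'')$ makes $G^{\bu,\bu}$ into the groupoid over $C_{\dot\bu}\cong\cO^\bu$ of \cite{Mou}.

\begin{mainthm}[{\cite[Theorems 3.5, 4.11, 5.2 and Appendix C]{LMY}}]\label{C}
\leavevmode

1) $J_n:(\Gamma_n,\tpi_n)\to(F_n^o\times T,\pi_n\bowtie0)$ is a $T$-equivariant Poisson isomorphism.

2) The map $E_{\dot\bv}(c,b,b_-,c')=([c]b)/[c']$ is a $T$-equivariant Poisson isomorphism from $(G^{\bu,\bv},\tpi_{m,n})$ to $(\Gamma^{(\bu,\bv^{-1})},\tpi_{m+n})$.

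3) $E_{\dot\bu}:G^{\bu,\bu}\to\Gauu$ is an isomorphism of Poisson groupoids. Every symplectic leaf of $G^{\bu,\bu}$ equals $E_{\dot\bu}^{-1}(\Lauu)$ for some choice of $\dot\bu$, and is thus a symplectic groupoid over $(\cO^\bu,\pi_n)$.
\end{mainthm}

The remaining model in \cite{LMY}, by sequences of flags, is defined by transport of structure and needs no proof. The symplectic leaves of the three series $F_n^o\times T$, $G_{m,n}$ and $\tF_n$ are read off in Corollary \ref{c:leaves}.

\subsection{Relations with earlier work}
The proof of Theorem \ref{A}, 3) in \cite{LMY} starts from the classification of $T$-leaves in \cite{LM:flags}. It passes to $\cO_e^\bw\times T$ through the theory of mixed products, and finds the symplectic foliation there using a rank formula and bracket formulas from \cite{LuMi}. Connectedness of the level sets is then obtained by inverting a toric chart in terms of generalized minors. The proof of Theorem \ref{C}, 2) rests on a decomposition from \cite{Mou}, which is established with the Drinfeld double. We replace all of this by three arguments.
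\begin{itemize}
\item Given a vector $V$ along which the conjugacy class of $\kappa$ is stationary, we write down a covector whose Hamiltonian vector is $V$ (Proposition \ref{p:image}). This gives the rank, the foliation and the $T$-leaves at once.
\item Connectedness reduces to that of a finite covering, and we exhibit a connected subset containing a whole fiber (\S\ref{ss:connected}).
\item The map $E_{\dot\bv}$ is Poisson because one explicit vector represents the Hamiltonian vectors on both sides (\S\ref{ss:E}).
\end{itemize}
The gauge groupoid argument for Theorem \ref{A}, 1) in \cite[\S2]{LMY} is already short, and we reproduce it.

Several ingredients are borrowed. Formula \eqref{eq:basic} is the usual formula for dressing vector fields \cite{STS}. For $n=1$, Proposition \ref{p:image} is an infinitesimal form of the double coset description of leaves used by M. Kogan and A. Zelevinsky \cite{KZ}. Cutting out leaves by the twisted conjugacy class of a monodromy is familiar from wild character varieties \cite{BY}; see also \cite{Mellit} for varieties attached to braids. The points used in \S\ref{ss:connected} are those of Lusztig's parametrization \cite{Lus}, as in \cite{LMY}, but we do not need them to form a chart. The coisotropy of $C_{\dot v}$ and its use for $n=1$ come from \cite{LM:groupoids}.

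A different approach is due to D. \'Alvarez, who realizes $\tF_{2n}$ as a decorated moduli space of flat bundles and integrates it to a symplectic double groupoid \cite{Alv1,Alv2}, and who integrates mixed products using shifted Lagrangian structures \cite{Alv3}. The linear conditions in the proof of Proposition \ref{p:image} correspond to the Lagrangian subalgebras decorating the disc in \cite{Alv2}, but we need no quasi-Poisson reduction theory.

\subsection{Organization of the paper}
Hamiltonian vectors are computed in \S\ref{s:ham}. Parts 1) and 2) of Theorem \ref{A} are proved in \S\ref{s:poisson}, and Theorem \ref{B} and part 3) of Theorem \ref{A} in \S\ref{s:symplectic}. The two appendices prove Theorem \ref{C} and are not used in the main text.

\subsection{Notation and basic definitions}\label{ss:notation}
Let $\fg,\fb,\fb_-,\fn,\fn_-,\fh$ be the Lie algebras of $G,B,B_-,N,N_-,T$, and write $z=[z]_-+[z]_0+[z]_+$ according to $\fg=\fn_-+\fh+\fn$. Fix a non-degenerate invariant symmetric form $\langle\,,\rangle$ on $\fg$, an orthonormal basis $\{h_i\}$ of $\fh$, and root vectors with $\langle E_\alpha,E_{-\alpha}\rangle=1$.

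The group $G$ acts on $\tF_{\pm n}$ on the left through the first factor and on the right through the last. For $z\in\fg$, we write $zp$ and $pz$ for the resulting tangent vectors at $p$. For a covector $\xi$ at $p$, define $\xi^R,\xi^L\in\fg$ by
\[
\xi(zp)=\langle\xi^R,z\rangle,\qquad \xi(pz)=\langle\xi^L,z\rangle.
\]
With $a\wedge b=a\otimes b-b\otimes a$ and $\sum_j e_j\otimes e^j=\sum_ih_i\otimes h_i+2\sum_{\alpha>0}E_{-\alpha}\otimes E_\alpha\in\fb_-\otimes\fb$, the Poisson structures of \cite{LMY} are
\begin{align*}
\pist(g)&=\textstyle\sum_{\alpha>0}\bigl(gE_{-\alpha}\wedge gE_\alpha-E_{-\alpha}g\wedge E_\alpha g\bigr),\\
(\pi_n\bowtie0)(q,t)&=\textstyle(\pi_n,0)+\sum_i(h_iq,0)\wedge(0,h_it),\\
\tpi_{m,n}(p,k)&=\textstyle(\tpi_m,\tpi_{-n})+\sum_j\bigl((e^jp,0)\wedge(0,e_jk)-(pe^j,0)\wedge(0,ke_j)\bigr).
\end{align*}
We take as known the facts that make these definitions meaningful \cite{STS}, \cite[Proposition 4.2 and \S7.1]{LM:mixed}. Namely, the three bivector fields are Poisson, $\pist$ is multiplicative, and the product structure on $G^n$ descends to $\tF_{\pm n}$, $F_n$ and $B_-\backslash\tF_{-n}$. Inversion on $G$ is anti-Poisson.

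For a Poisson structure $\pi$, the vectors $\pi^\#(\xi)=\pi(\xi,\cdot)$ are called \emph{Hamiltonian}. They form the tangent spaces of the symplectic leaves. A sub-manifold is Poisson if all Hamiltonian vectors at its points are tangent to it, and coisotropic if those of its conormal covectors are. A \emph{$T$-leaf} is a sub-manifold $T\Sigma$, where $\Sigma$ is a symplectic leaf and $T\times\Sigma\to T\Sigma$ is a submersion. A Lie groupoid with a Poisson structure $\pi$ is a \emph{Poisson groupoid} \cite{We} if the graph of its multiplication is coisotropic for $(\pi,\pi,-\pi)$. Its base carries the Poisson structure for which the source map is Poisson. It is a \emph{symplectic groupoid} if moreover $\pi$ is non-degenerate and its dimension is twice that of the base.

We also use the following standard facts on the Bruhat decomposition (see \cite{FZ}). The variety $C_{\dot v}$ is an affine space of dimension $l(v)$, and multiplication gives isomorphisms $C_{\dot v}\times B\cong BvB$ and $B_-\times C_{\dot v}\cong B_-vB_-$. Hence
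\begin{equation}\label{eq:cells}
C_{\dot\bw}\times B\cong B\bw B,\qquad C_{\dot\bw}\cong\cO^\bw,\qquad B_-\times C_{\dot\bw}\cong B_-\bw B_-.
\end{equation}
One has $\nu(gg')=\nu(g)\nu(g')$ if $g\in BvB$, $g'\in Bv'B$ and $l(vv')=l(v)+l(v')$. For a simple root $\alpha$, let $x_{-\alpha}(z)=\exp(zE_{-\alpha})$ and $\bar s_\alpha=\nu(x_{-\alpha}(1))$, a representative of $s_\alpha$. A computation in $SL_2$ gives $\nu(x_{-\alpha}(z))=\bar s_\alpha\alpha^\vee(z)$ for $z\neq0$. So for a reduced word $v=s_{\alpha_1}\cdots s_{\alpha_l}$ and $z_j\in\CC^\times$,
\begin{equation}\label{eq:lusztig}
\nu\bigl(x_{-\alpha_1}(z_1)\cdots x_{-\alpha_l}(z_l)\bigr)=\bar s_{\alpha_1}\alpha_1^\vee(z_1)\cdots\bar s_{\alpha_l}\alpha_l^\vee(z_l).
\end{equation}
In particular $N_-\cap BvB\neq\emptyset$.

\section{Hamiltonian vectors on $\tF_n$}\label{s:ham}

\subsection{Two expressions for a Hamiltonian vector}
Define $r_+:\fg\to\fb$ and $r_-:\fg\to\fb_-$ by
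\[
r_+z=[z]_0+2[z]_+,\qquad r_-z=-[z]_0-2[z]_-.
\]
Then $\ker r_+=\fn_-$ and $\ker r_-=\fn$, and
\begin{equation}\label{eq:split}
r_+\Bigl(\frac{x-y}{2}\Bigr)=x,\quad r_-\Bigl(\frac{x-y}{2}\Bigr)=y\qquad\text{if }x\in\fb,\ y\in\fb_-,\ [x+y]_0=0.
\end{equation}
The contraction of $\sum_{\alpha>0}E_{-\alpha}\wedge E_\alpha$ with $z$ is $[z]_+-[z]_-=r_\pm z\mp z$. For $\xi\in T_g^*G$ one has $g\xi^L=\xi^Rg$, so
\begin{equation}\label{eq:basic}
\pist^\#(\xi)=g\,(r_+\xi^L)-(r_+\xi^R)\,g=g\,(r_-\xi^L)-(r_-\xi^R)\,g.
\end{equation}

From now on $\pi$ denotes the product Poisson structure on $G^n$. For $g=(g_1,\ldots,g_n)\in G^n$ and $z_i\in\fg$, put
\[
D_g(z_0,\ldots,z_n)=(g_iz_i-z_{i-1}g_i)_{1\leq i\leq n}\in T_gG^n.
\]
The product map $\mu$ sends this vector to $\mu z_n-z_0\mu$. The vertical vectors of $G^n\to\tF_n$ are the $D_g(0,z_1,\ldots,z_{n-1},0)$ with $z_i\in\fb$. Hence a covector on $\tF_n$ is the same as a covector $\xi=(\xi_1,\ldots,\xi_n)$ on $G^n$ with $\xi_i^L-\xi_{i+1}^R\in\fn$ for $0<i<n$. We call such a $\xi$ \emph{$B$-basic}, and we define \emph{$B_-$-basic} in the same way with $\fn_-$. By \eqref{eq:basic},
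\begin{equation}\label{eq:chain}
\pi^\#(\xi)=\begin{cases}
D_g(r_-\xi_1^R,\,r_-\xi_1^L,\ldots,r_-\xi_n^L)&\text{if $\xi$ is $B$-basic},\\
D_g(r_+\xi_1^R,\,r_+\xi_1^L,\ldots,r_+\xi_n^L)&\text{if $\xi$ is $B_-$-basic}.
\end{cases}
\end{equation}

\subsection{The Poisson sub-manifolds $\Gamma^\bw$}
Choose representatives $\dot\bw$ of $\bw$ and let $\dot w=\dot w_1\cdots\dot w_n$. Define $\tau:\cO_e^\bw\to T$ by $\tau([c]B)=[c_1\cdots c_n]_0$, where $c\in C_{\dot\bw}$.

\begin{lemma}\label{l:Gamma}
1) $J_n$ is a $T$-equivariant isomorphism of varieties. It maps $\Gamma^\bw$ onto $\cO_e^\bw\times T$, which is non-empty, smooth and connected. In the coordinates $(q,t)\in\cO^\bw_e\times T$,
\begin{equation}\label{eq:kappa}
\nu=\dot w\,\tau(q)^{-1}t,\qquad \kappa=\dot w\,\tau(q)^{-1}t^2.
\end{equation}

2) $B\bw B$, $\Gamma_n$ and $\Gamma^\bw$ are Poisson sub-manifolds of $\tF_n$, and $\cO^\bw$ is one of $F_n$.
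\end{lemma}

\begin{proof}
1) If $\mu(p)\in B_-B$ and $t\in T$, exactly one $b\in B$ satisfies $\mu(p)b\in N_-t$, and $(pB,t)\mapsto pb$ is the inverse of $J_n$. For $p=[c]$ with $c\in C_{\dot\bw}$, one has $\nu(pb)=\dot w[b]_0$ and $t=\tau(q)[b]_0$, which gives \eqref{eq:kappa}. The set $\cO_e^\bw$ is Zariski open in an affine space, and it is non-empty because each $Bw_iB$ meets $N_-$.

2) Hamiltonian vectors are tangent to $B\bw B$ and $\cO^\bw$ by the first expression in \eqref{eq:basic}. By \eqref{eq:chain}, the submersion $\mu$ sends them into $\mu\fb_-+\fb_-\mu$, so they are tangent to $\Gamma_n$. Thus $\Gamma^\bw=\Gamma_n\cap B\bw B$ is also a union of symplectic leaves.
\end{proof}

\section{The total and special configuration Poisson groupoids}\label{s:poisson}

\subsection{The groupoid $\tF_{2n}$}
The map $(p,p')\mapsto p/p'$ is Poisson from $(\tF_n\times\tF_n,(\tpi_n,-\tpi_n))$ onto $(\tF_{2n},\tpi_{2n})$. The graph $R$ of the multiplication of $\tF_{2n}$ is the image of
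\[
R'=\{((p,p'),(p',p''),(p,p''))\}\subset(\tF_n\times\tF_n)^3.
\]
When the sign on the third pair is reversed, each of $p,p',p''$ occurs once with each sign, so $R'$ is coisotropic. A covector conormal to $R$ pulls back to one conormal to $R'$, so $R$ is coisotropic too. The source map is Poisson onto $(F_n,\pi_n)$ because $(p,p')\mapsto pB$ is. Hence $\tF_{2n}$ is a Poisson groupoid over $(F_n,\pi_n)$.

\subsection{Sub-groupoids}

\begin{lemma}\label{l:sub}
A Lie sub-groupoid $H$ of $\tF_{2n}$ which is a Poisson sub-manifold is a Poisson groupoid.
\end{lemma}

\begin{proof}
The graph of the multiplication of $H$ has tangent spaces $TR\cap T(H^3)$. A covector annihilating such a space is the sum of one conormal to $R$ and one conormal to $H^3$. The Hamiltonian vector of the first lies in $TR\cap T(H^3)$, and that of the second is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, 1) and 2)]
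Since $\nu(g^{-1})=\nu(g)^{-1}$, we have
\begin{equation}\label{eq:morphisms}
\mu(p/p')=\mu(p)\mu(p')^{-1},\qquad \nu(p/p')=\nu(p)\nu(p')^{-1}.
\end{equation}
So $\mu$ and $\nu$ are groupoid morphisms from $\tF_{2n}$ to groups, and $\Gamma_{2n}=\mu^{-1}(B_-)$ is a sub-groupoid containing all units. Its full sub-groupoid over $\cO^\bu$ is $\Gauu$, because $p/p'\in B(\bu,\bu^{-1})B$ if and only if $p,p'\in B\bu B$. Under $J_{2n}$, the source maps of these two groupoids become the projections
\begin{equation}\label{eq:source}
F_{2n}^o\times T\to F_{2n}^o\to F_n,\qquad
\cO_e^{(\bu,\bu^{-1})}\times T\to\cO_e^{(\bu,\bu^{-1})}\to\cO^\bu.
\end{equation}
In each case the second arrow is the restriction of a fiber bundle projection to an open set. So the source maps are submersions, and Lemmas \ref{l:Gamma} and \ref{l:sub} apply.
\end{proof}

\section{Symplectic leaves and configuration symplectic groupoids}\label{s:symplectic}

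\subsection{The symplectic foliation of $\Gamma^\bw$}
The next proposition is the main step. The idea is to write a tangent vector in both of the forms \eqref{eq:basic}, and to recover the covector as half the difference of the coefficients.

\begin{proposition}\label{p:image}
A vector $V\in T_\gamma\Gamma^\bw$ is Hamiltonian if and only if $d\kappa(V)=\kappa a-a\kappa$ for some $a\in\fh$, where $\kappa=\kappa(\gamma)$.
\end{proposition}

\begin{proof}
Write $\gamma=[g_1,\ldots,g_n]$ and let $a\in\fh$. By an \emph{$a$-presentation} of $V$ we mean a lift $(V_1,\ldots,V_n)\in T_gG^n$ of $V$, together with elements $x_0,\ldots,x_{n-1},x_1',\ldots,x_n'\in\fb$ and $y_0,\ldots,y_n\in\fg$, such that
\begin{gather}
V_i=g_ix_i'-x_{i-1}g_i=g_iy_i-y_{i-1}g_i\qquad(1\leq i\leq n),\label{eq:pres}\\
[x_0]_0=a,\qquad y_0\in-a+\fn_-,\qquad [x_i]_0=[x_i']_0\quad(0<i<n).\notag
\end{gather}
Its \emph{defect} is $\delta=[x_n'+y_n]_0$. The proposition follows from the next three claims.

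\smallskip
(i) \emph{$V$ has an $a$-presentation for every $a\in\fh$.}
Take any lift. Since $Bw_iB=Ng_iB$, the vector $V_i+hg_i$ lies in $g_i\fb+\fn g_i$ for every $h\in\fh$. So we can write $V_i=g_ix_i'-x_{i-1}g_i$ with $[x_{i-1}]_0$ prescribed, and we do so for $i=1,\ldots,n$ in turn. Put $y_0=-a$ and let \eqref{eq:pres} define $y_1,\ldots,y_n$.

\smallskip
(ii) \emph{For every $a$-presentation, $d\kappa(V)=\kappa a-a\kappa+\kappa\delta$.}
The first expression in \eqref{eq:pres} gives $d\nu(V_i)=\nu(g_i)[x_i']_0-[x_{i-1}]_0\,\nu(g_i)$. The inner terms cancel in the product, so $d\nu(V)=\nu[x_n']_0-a\nu$. The second expression gives $d\mu(V)=\mu y_n-y_0\mu$. This vector is tangent to $B_-$, so $y_n\in\fb_-$ and $dt(V)=t([y_n]_0+a)$. Now use $\kappa=\nu t$.

\smallskip
(iii) \emph{$V$ is Hamiltonian if and only if, for some $a$, it has an $a$-presentation of defect zero.}
If $V=\tpi_n^\#(\xi)$, then \eqref{eq:basic} and \eqref{eq:chain} give such a presentation, with
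\[
x_{i-1}=r_+\xi_i^R,\qquad x_i'=r_+\xi_i^L,\qquad y_0=r_-\xi_1^R,\qquad y_i=r_-\xi_i^L.
\]
Conversely, take a presentation of defect zero. For $0<i<n$, adding the same $z_i\in\fb$ to $x_i$, $x_i'$ and $y_i$ changes the lift only by the vertical vector $D_g(0,z_1,\ldots,z_{n-1},0)$. Do this with $z_i=-[y_i]_+-\frac12[x_i+y_i]_0$. Then all of $y_0,\ldots,y_n$ lie in $\fb_-$, and
\[
[x_{i-1}+y_{i-1}]_0=[x_i'+y_i]_0=0\qquad(1\leq i\leq n).
\]
By \eqref{eq:pres}, $g_i(x_i'-y_i)=(x_{i-1}-y_{i-1})g_i$. So there is $\xi_i\in T_{g_i}^*G$ with
\[
\xi_i^L=\tfrac12(x_i'-y_i),\qquad \xi_i^R=\tfrac12(x_{i-1}-y_{i-1}).
\]
The covector $\xi=(\xi_i)$ is $B$-basic, since $\xi_i^L-\xi_{i+1}^R=\frac12(x_i'-x_i)\in\fn$. By \eqref{eq:split} and \eqref{eq:basic}, $\pist^\#(\xi_i)=V_i$. Hence $V=\tpi_n^\#(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, 1)]
Define $\bar\kappa:\Gamma^\bw\to wT/T^w$ by $\bar\kappa(\gamma)=\kappa(\gamma)T^w$. For $h\in T$, the element $\kappa(h\gamma)=h\kappa(\gamma)h$ is $T$-conjugate to $\kappa(\gamma)h^2$, so
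\begin{equation}\label{eq:equiv}
\bar\kappa(h\gamma)=\bar\kappa(\gamma)h^2,\qquad t(h\gamma)=h\,t(\gamma).
\end{equation}
Thus $\bar\kappa$ is a submersion, and its fibers have dimension $l(\bw)+\dim T^w$ and are transverse to the $T$-orbits. By Proposition \ref{p:image}, the symplectic leaves are the connected components of these fibers. For each leaf $\Sigma$, the map $T\times\Sigma\to\Gamma^\bw$ is therefore a submersion. The images of these maps are open, and any two are equal or disjoint. Since $\Gamma^\bw$ is connected, it is a single $T$-leaf.
\end{proof}

\subsection{Proof of Theorem \ref{B}, 2)}\label{ss:connected}
Let $G$ be simply connected. Choose a reduced word for each $w_i$, let $(s_{\alpha_1},\ldots,s_{\alpha_l})$ be their concatenation, and take for $\dot w_i$ the product of the $\bar s_{\alpha_j}$ over the $i$th word.

The torus $T_\bw$ is the common kernel of the fundamental weights $\omega_\alpha$ with $\alpha\notin\supp(\bw)$. Each $C_{\dot w_i}$ lies in the subgroup generated by the root subgroups for $\pm\supp(\bw)$, and this subgroup fixes a highest weight vector of each such weight $\omega_\alpha$. Hence the $w_i$ act trivially on $T/T_\bw$, and
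\begin{equation}\label{eq:support}
T^w\subset T_\bw,\qquad \tau(\cO_e^\bw)\subset T_\bw.
\end{equation}

\begin{lemma}\label{l:Z}
The variety $Z=\{(q,t)\in\cO_e^\bw\times T_\bw:\ t^2=\tau(q)\}$ is connected.
\end{lemma}

\begin{proof}
We first construct a section of $\tau:\cO_e^\bw\to T_\bw$. For $z\in(\CC^\times)^l$, let $g_i(z)\in N_-$ be the product of the $x_{-\alpha_j}(z_j)$ over the $i$th word, and let $\gamma(z)=[g_1(z),\ldots,g_n(z)]\in\Gamma^\bw$. Since $t(\gamma(z))=e$, formulas \eqref{eq:lusztig} and \eqref{eq:kappa} give
\[
\tau(\gamma(z)B)=\prod_{j=1}^l\beta_j^\vee(z_j)^{-1},\qquad
\beta_j^\vee=s_{\alpha_l}\cdots s_{\alpha_{j+1}}\alpha_j^\vee\ \in\ \alpha_j^\vee+\sum_{k>j}\mathbb{Z}\alpha_k^\vee.
\]
The $\beta_j^\vee$ thus generate the same lattice as the $\alpha_j^\vee$, namely the cocharacter lattice of $T_\bw$. So the displayed homomorphism $(\CC^\times)^l\to T_\bw$ has a right inverse, and we obtain a morphism $\sigma:T_\bw\to\cO_e^\bw$ with $\tau\circ\sigma=\mathrm{id}$.

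Now $Z$ is a finite covering of the connected manifold $\cO_e^\bw$, so every component of $Z$ meets the fiber over $\sigma(e)$. That whole fiber lies in the connected subset $\{(\sigma(t^2),t):t\in T_\bw\}$ of $Z$.
\end{proof}

By \eqref{eq:kappa} and \eqref{eq:support}, $t^2T_\bw$ is constant on each fiber of $\bar\kappa$. So $tT_\bw$ takes finitely many values on the fiber and is constant on each leaf. Every non-empty level set of $(\bar\kappa,tT_\bw)$ is therefore a union of leaves. By \eqref{eq:equiv}, $T$ permutes these level sets, and it does so transitively because it is transitive on leaves. It remains to see that one of them is connected. Since every element of the torus $T^w$ is a square in $T^w$, the level set
\[
\{(q,t)\in\cO_e^\bw\times T_\bw:\ \tau(q)^{-1}t^2\in T^w\}
\]
is the image of $Z\times T^w$ under $((q,t),a)\mapsto(q,ta)$. It is connected by Lemma \ref{l:Z}. The stabilizer of a leaf is read off from \eqref{eq:equiv}. \qed

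\subsection{The symplectic groupoid $\Lauu$}

\begin{proof}[Proof of Theorem \ref{A}, 3)]
Let $\bw=(\bu,\bu^{-1})$, so that $w=e$, $T^w=\{e\}$ and $T_\bw=T_\bu$. By Theorem \ref{B}, $\Gamma^\bw$ is a single $T$-leaf.

Suppose first that $G$ is simply connected, and define $\Lambda=\Lauu$ by \eqref{eq:Lambda}. By \eqref{eq:morphisms}, $\nu$ and $t$ are groupoid morphisms from $\Gamma^\bw$ to the abelian group $T$, and hence so is $\kappa$. Thus $\Lambda$ is a Zariski closed sub-groupoid containing all the units. By Theorem \ref{B}, it is a symplectic leaf of dimension $2l(\bu)=2\dim\cO^\bu$. It is a connected component of $\kappa^{-1}(e)$, which by \eqref{eq:kappa} is a finite covering of $\cO_e^\bw$. So by \eqref{eq:source} the source map $\Lambda\to\cO^\bu$ is a submersion. By Lemma \ref{l:sub}, $\Lambda$ is a symplectic groupoid over $(\cO^\bu,\pi_n)$.

For general $G$, the groupoid $\tF_{2n}$ of the simply connected cover of $G$ is a finite covering of that of $G$. The covering map is Poisson, and it is a groupoid morphism over the identity of $F_n$. It therefore maps the leaf above onto a leaf which is again a closed Lie sub-groupoid of $\Gamma^\bw$ containing the units, and Lemma \ref{l:sub} applies to it.
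\end{proof}

\begin{remark}
Let $\gamma=([c]b)/[c']\in\Gamma^{(\bu,\bv^{-1})}$ with $c\in C_{\dot\bu}$, $b\in B$ and $c'\in C_{\dot\bv}$, and put $b_-=\mu(\gamma)$. Writing $u,v,\dot u,\dot v$ for the products of the entries of $\bu,\bv,\dot\bu,\dot\bv$, we have
\begin{equation}\label{eq:dictionary}
t(\gamma)=[b_-]_0,\qquad \nu(\gamma)=\dot u\,[b]_0\,\dot v^{-1},\qquad \kappa(\gamma)=\dot u\,[b]_0[b_-]_0^v\,\dot v^{-1}.
\end{equation}
For $\dot\bu=\dot\bv$, the conditions in \eqref{eq:Lambda} become $[b]_0[b_-]_0^u=e$ and $[b]_0\in T_\bu$. These are the equations of \cite[\S5.1]{LMY}, where $T_\bu$ is written $\widetilde T^\bu$. \hfill$\diamond$
\end{remark}

\appendix

\section{The model $F_n^o\times T$}

\begin{proof}[Proof of Theorem \ref{C}, 1)]
By Lemma \ref{l:Gamma}, we only need to show that $J_n$ is Poisson. Both $J_n(\tpi_n)$ and $\pi_n\bowtie0$ project to $\pi_n$. So it suffices to compare their contractions with the covectors $\langle a,dt\,t^{-1}\rangle$ for $a\in\fh$. For $\pi_n\bowtie0$, the contraction at $(q,t)$ is $(-aq,0)$.

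At $\gamma=[g]\in\Gamma_n$, this covector is the restriction of $\xi=\mu^*\zeta$, where $\zeta\in T^*_{\mu(\gamma)}G$ has $\zeta^R=a$. Here $\xi_1^R=a$, $\xi_i^L=\xi_{i+1}^R$, and $\xi_n^L=\Ad_{\mu(\gamma)}^{-1}a\in a+\fn_-$. The second case of \eqref{eq:chain} gives $\pi^\#(\xi)=D_g(a,z_1,\ldots,z_{n-1},a)$ with $z_i\in\fb$. Hence $\tpi_n^\#(\xi)=\gamma a-a\gamma$, and $J_n$ sends this vector to $(-aq,0)$.
\end{proof}

\section{The model by generalized double Bruhat cells}

\subsection{An auxiliary lemma}

\begin{lemma}[\cite{LM:groupoids}]\label{l:coiso}
Each $C_{\dot v}$ is coisotropic in $(G,\pist)$.
\end{lemma}

\begin{proof}
At $c\in C_{\dot v}$, the tangent space is $\fn c\cap c\fn_-=c\,\mathfrak m=\mathfrak m'c$, where $\mathfrak m=\fn_-\cap\Ad_{\dot v}^{-1}\fn$ and $\mathfrak m'=\fn\cap\Ad_{\dot v}\fn_-$. So the conormal space is spanned by the covectors $\psi$ with $\psi^R\in\fb$ and those with $\psi^L\in\fb_-$. We apply \eqref{eq:basic} to each kind.

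If $\psi^R\in a+\fn$ with $a\in\fh$, then $\psi^L\in v^{-1}a+\Ad_{\dot v}^{-1}\fn$, and
\[
c^{-1}\pist^\#(\psi)=r_-\psi^L+\Ad_c^{-1}a\ \in\ (-v^{-1}a+\mathfrak m)+(v^{-1}a+\mathfrak m)=\mathfrak m.
\]
If $\psi^L\in a+\fn_-$ with $a\in\fh$, then $\psi^R\in va+\Ad_{\dot v}\fn_-$, and
\[
\pist^\#(\psi)\,c^{-1}=\Ad_ca-r_+\psi^R\ \in\ (va+\mathfrak m')-(va+\mathfrak m')=\mathfrak m'.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{C}, 2) and 3)}\label{ss:E}
By \eqref{eq:cells}, both $G^{\bu,\bv}$ and $\Gamma^{(\bu,\bv^{-1})}$ are isomorphic to
\[
\{(p,c)\in B\bu B\times C_{\dot\bv}:\ b_-:=\mu(p)(c_1\cdots c_n)^{-1}\in B_-\},
\]
through $(p,c)\mapsto(p,b_-[c]_{\tF_{-n}})$ and $(p,c)\mapsto p/[c]$. So $E_{\dot\bv}$ is a $T$-equivariant isomorphism of smooth varieties. By the definition of $\tpi_{m,n}$, at a point $(p,k)$ we have
\begin{equation}\label{eq:mixed}
\tpi_{m,n}^\#(\xi,\phi)=\bigl(\tpi_m^\#(\xi)+p(r_+\phi^L)-(r_+\phi^R)p,\ \ \tpi_{-n}^\#(\phi)+k(r_-\xi^L)-(r_-\xi^R)k\bigr).
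\end{equation}
By \eqref{eq:basic}, these vectors are tangent to $B\bu B\times B_-\bv B_-$. By \eqref{eq:chain}, $\mu$ sends each of the two components to $\mu\,(r_-\xi^L+r_+\phi^L)-(r_-\xi^R+r_+\phi^R)\,\mu$, so they are also tangent to $G_{m,n}$. Hence $G_{m,n}$ and $G^{\bu,\bv}$ are Poisson sub-manifolds.

Let $M=\tF_m\times(B_-\backslash\tF_{-n})$. The projection $P:\tF_m\times\tF_{-n}\to M$ kills the vectors $e_jk$, and the vector fields $ke_j$ descend along it. So $\tpi_{m,n}$ projects to a Poisson structure $\pi_M$. Consider the natural projection $\varpi_1$ and the map $\varpi_2(p,g)=p/[g]$ in
\[
M\ \xleftarrow{\ \varpi_1\ }\ \tF_m\times G^n\ \xrightarrow{\ \varpi_2\ }\ \tF_{m+n}.
\]
By \eqref{eq:cells}, both restrict to embeddings of $Y=\tF_m\times C_{\dot\bv}$, and $E_{\dot\bv}$ is the restriction of $\varpi_2\circ(\varpi_1|_Y)^{-1}\circ P$. It therefore suffices to show that the two images of $Y$ are Poisson sub-manifolds inducing the same Poisson structure on $Y$. Both assertions follow from the next claim.

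\smallskip
\emph{Let $y=(p,c)\in Y$, and let $\zeta_1,\zeta_2$ be covectors at $\varpi_1(y),\varpi_2(y)$ with the same pull-back to $Y$. Then there is $V\in T_yY$ such that $d\varpi_i(V)$ is the Hamiltonian vector of $\zeta_i$ for $i=1,2$.}

\smallskip
At $y$ we have
\begin{align*}
\ker d\varpi_1&=\{(0,\,D_c(z_0,\ldots,z_{n-1},0)):z_j\in\fb_-\},\\
\ker d\varpi_2&=\{(pz_n,\,D_c(0,z_1,\ldots,z_n)):z_j\in\fb\}.
\end{align*}
Write $\varpi_1^*\zeta_1=(\xi,\phi)$ and $\varpi_2^*\zeta_2=(\xi,\eta)$; the first components agree by hypothesis. Then $\phi$ is $B_-$-basic with $\phi_1^R\in\fn_-$, and $\eta$ is $B$-basic with $\xi^L+\eta_n^L\in\fn$. By \eqref{eq:mixed}, and because $\varpi_2$ is Poisson for $(\tpi_m,-\pi)$, the Hamiltonian vector of $\zeta_i$ is $d\varpi_i(V_i)$, where
\begin{align*}
V_1&=\bigl(\tpi_m^\#(\xi)+p(r_+\phi_n^L),\ \ \pi^\#(\phi)+D_c(0,\ldots,0,r_-\xi^L)\bigr),\\
V_2&=\bigl(\tpi_m^\#(\xi),\ -\pi^\#(\eta)\bigr).
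\end{align*}
Set
\[
V=\bigl(\tpi_m^\#(\xi)+p(r_+\phi_n^L),\ \ \pi^\#(\phi-\eta)\bigr).
\]
Since $\phi-\eta$ is conormal to $C_{\dot\bv}$, Lemma \ref{l:coiso} shows that $V\in T_yY$. By \eqref{eq:chain},
\begin{align*}
V_1-V&=\bigl(0,\ D_c(r_-\eta_1^R,\,r_-\eta_1^L,\ldots,r_-\eta_{n-1}^L,\,0)\bigr)\in\ker d\varpi_1,\\
V-V_2&=\bigl(p(r_+\phi_n^L),\ D_c(0,\,r_+\phi_1^L,\ldots,r_+\phi_n^L)\bigr)\in\ker d\varpi_2.
\end{align*}
This proves the claim, and with it part 2).

For part 3), $E_{\dot\bu}$ is a groupoid morphism because
\[
\bigl(([c]b)/[c']\bigr)\bigl(([c']b')/[c'']\bigr)=([c]bb')/[c''].
\]
It sends the point $(\dot\bu,e,e,\dot\bu)$ to a unit, and hence the leaf through that point onto $\Lauu$. By part 2) and Theorem \ref{B}, every leaf of $G^{\bu,\bu}$ is a translate of this one by some $h\in T$. That translate passes through the corresponding point for the representatives $(h\dot u_1,\dot u_2,\ldots,\dot u_n)$. \qed

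\subsection{Symplectic leaves in the three series}

\begin{corollary}\label{c:leaves}
Let $G$ be simply connected.

1) The $T$-leaves of $F_n^o\times T$ are the $\cO_e^\bw\times T$. The symplectic leaves in $\cO_e^\bw\times T$ are the non-empty level sets of $(q,t)\mapsto(t^{-2}\tau(q)T^w,\ tT_\bw)$.

2) The $T$-leaves of $G_{m,n}$ are the $G^{\bu,\bv}$. Put $T^{u,v}=\{(a^{-1})^ua^v:a\in T\}$ and $\bw=(\bu,\bv^{-1})$. The symplectic leaves in $G^{\bu,\bv}$ have dimension $l(\bu)+l(\bv)+\dim T^{u,v}$, and they are the non-empty level sets of
\[
(c,b,b_-,c')\longmapsto\bigl([b]_0[b_-]_0^v\,T^{u,v},\ [b]_0\,T_\bw\bigr).
\]

3) The projection $G_{n,1}\to\tF_n$ is a $T$-equivariant Poisson isomorphism. The $T$-leaves of $\tF_n$ are thus the $B\bu B\cap\mu^{-1}(B_-vB_-)$ for $\bu\in W^n$ and $v\in W$, with symplectic leaves given by 2).
\end{corollary}

\begin{proof}
Part 1) follows from Theorems \ref{B} and \ref{C} and \eqref{eq:kappa}. Part 2) follows from the same theorems and \eqref{eq:dictionary}. Indeed, for $s\in T$ the $T$-conjugacy class of $\dot us\dot v^{-1}$ is $\dot usT^{u,v}\dot v^{-1}$. Moreover, comparing the formulas for $\nu$ in \eqref{eq:kappa} and \eqref{eq:dictionary}, and using \eqref{eq:support} and the trivial action of $v$ on $T/T_\bw$, we see that $[b]_0[b_-]_0^{-1}$ is constant modulo $T_\bw$. In part 3), the projection is Poisson by \eqref{eq:mixed}, and its inverse is $p\mapsto(p,\mu(p))$.
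\end{proof}

\end{document}
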